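\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Surface waves driven by floating molecular machines: Optimal instability thresholds beyond the lubrication approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A liquid layer of depth $h_0$ is considered, covered by molecular machines which exert an upward pressure $P$ on its surface and give it a Gibbs elasticity $E$. Lubrication theory predicts that no instability occurs below $P=2E/h_0$. We analyze the linearized Navier--Stokes equations, with gravity, at every depth and wavelength. We prove that the flat surface is stable for $0\le P\le 3E/(2h_0)$ and that the constant $3/2$ is optimal: inertial waves can grow at any larger value of $Ph_0/E$. Sufficiently strong downward forces are also shown to destabilize every layer of finite depth. On a deep liquid of small viscosity $\mu$, the critical pressure is found explicitly and vanishes as $\mu^{6/7}$. Estimates for water are given.
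\end{abstract}

\maketitle

\section{Introduction}

A molecule which consumes chemical fuel can repeat an ordered sequence of shape changes. If the sequence is not reciprocal, the molecule swims \cite{purcell}, and if it is held back, it pushes on whatever holds it. Populations of active molecules can therefore deform soft interfaces, as is known for membranes with protein pumps \cite{ramaswamy}.

Alonso and Mikhailov \cite{am} proposed that machines floating on a liquid film could set it in motion. In their model, the machines produce a normal pressure $P$ and, being surfactants, a Gibbs elasticity $E$. For negligible surface diffusion, they found a long-wave instability at $P=2E/h_0$, where $h_0$ is the film thickness, and their simulations showed interface turbulence above it. Downward forces were found to be stabilizing. Pototsky, Thiele and Stark \cite{pts14,pts16} added swimming along the surface and rotational diffusion, and obtained further instability modes. All these studies use the lubrication approximation \cite{oron} and leave out inertia and gravity in the stability analysis. We know of no treatment without these restrictions. Yet the proposed experiments favor thick layers, because the predicted threshold falls as $1/h_0$.

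For passive surfactants, the inertial regime is classical. An elastic monolayer couples gravity-capillary waves to compression waves of the surface, and the damping is largest near their resonance \cite{dorrestein,miles,lucassen}. In heated layers, thermocapillary stresses can excite such waves \cite{levchenko,rednikov}.

Our aim is to determine the stability of a layer with floating machines from the full hydrodynamic equations. The main result is that a perturbation with wavenumber $k$ decays whenever
\begin{equation}
0\le \frac{Ph_0}{E}\le r_*(kh_0),\qquad
r_*(K)=\frac{K(2+\cosh 2K)}{\sinh 2K},
\label{main}
\end{equation}
for any viscosity, density, gravity, surface tension and surface diffusion. The bound is optimal at each wavenumber, and its infimum is $3/2$. It also holds for the swimmers of Refs.~\cite{pts14,pts16}. Without inertia, gravity raises the threshold without limit. With inertia, strong gravity and low viscosity bring it down to $3E/(2h_0)$. We further prove that downward forces can cause instability, and we find the threshold on a deep liquid.

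The model is set up in Sec.~II, and the bound (\ref{main}) is derived in Sec.~III. Section IV treats the inertial instabilities, and Sec.~V gives numerical estimates. The longer calculations are in the appendices.

\section{Formulation of the Model}

A liquid with density $\rho$ and viscosity $\mu$ rests on a solid plate under gravity $g$. The machines are described as in Ref.~\cite{am}. They are insoluble and have surface concentration $c$ and diffusion constant $d$. They apply the upward pressure $f_mc$ to the interface and change its tension to $\sigma_0-\sigma_cc$. At the mean concentration $c_0$, we have $P=f_mc_0$ and $E=\sigma_cc_0$.

The role of inertia can be understood qualitatively. In a weakly damped gravity wave, the surface is compressed at the crests. The active force is then in phase with the elevation and does no net work. Marangoni stresses, acting through the viscous boundary layer, advance the phase of the concentration. At resonance the advance is a quarter of a period, so that the machines pull hardest where the surface rises fastest. The wave grows if this work exceeds the viscous losses.

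We measure lengths in units of $h_0$, time in units of $\mu h_0/\sigma_0$ and concentration in units of $c_0$. The dimensionless parameters are
\[
A=\frac{E}{\sigma_0},\quad B=\frac{Ph_0}{\sigma_0},\quad
D=\frac{d\mu}{\sigma_0h_0},\quad
G=\frac{\rho gh_0^2}{\sigma_0},\quad
L=\frac{\rho\sigma_0h_0}{\mu^2}.
\]
The first three are those of Ref.~\cite{am}. The Bond number $G$ measures gravity and the Laplace number $L$ measures inertia. We assume $0<A<1$, $D\ge0$, $G\ge0$ and, unless stated otherwise, $L>0$. We write $r=B/A=Ph_0/E$.

Small perturbations of the state of rest obey
\begin{equation}
L\,\partial_T\vec v=-\vec\nabla p+\nabla^2\vec v,\qquad \vec\nabla\cdot\vec v=0
\label{ns}
\end{equation}
for $0<z<1$, with $\vec v=0$ at $z=0$. By isotropy, the wave vector can be directed along the $X$ axis. The horizontal velocity perpendicular to it decouples and decays by diffusion. At $z=1$, the perturbations $\delta H$ and $\delta C$ of height and concentration satisfy
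\begin{align}
&\partial_T\delta H=v_z, &&\partial_T\delta C+\partial_Xv_x=D\,\partial_X^2\delta C,\nonumber\\
&\partial_zv_x+\partial_Xv_z=-A\,\partial_X\delta C, &&
-p+2\partial_zv_z=B\,\delta C-G\,\delta H+(1-A)\partial_X^2\delta H .
\label{bc}
\end{align}

\section{Linear stability analysis}

Let $(\delta H,\delta C,v_z)=(\zeta,\gamma,W(z))\exp(iKX+ST)$ with $K>0$. We call the wavenumber $K$ stable if all its modes have $\re S<0$. The threshold $B_c$ is the infimum of the positive values of $B$ at which some mode has $\re S>0$. We use the abbreviations
\[
\lambda=LS,\quad m=\sqrt{K^2+\lambda},\quad \Gamma=G+(1-A)K^2,\quad
S_D=S+DK^2,\quad t=K\coth K,\quad n=\frac{K}{\sinh K}.
\]
Here $\re m>0$. Note that $t^2-n^2=K^2$ and $n\le1\le t$.

The motion of the surface is specified by its vertical velocity $\xi_1=W(1)$ and its compression rate $\xi_2=W'(1)$. As shown in Appendix A, the boundary conditions become
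\begin{equation}
\xi_1=S\zeta,\quad \xi_2=S_D\gamma,\quad
N=K^2(B\gamma-\Gamma\zeta),\quad \tau=-K^2A\gamma,
\label{surf}
\end{equation}
where the normal and tangential stresses are represented by $N=Z_{11}\xi_1+Z_{12}\xi_2$ and $\tau=Z_{12}\xi_1+Z_{22}\xi_2$. The coefficients are
\begin{equation}
Z_{11}=t\lambda+(t^2+n^2)\alpha+2tn\beta,\quad
Z_{12}=2K^2-t\alpha-n\beta,\quad Z_{22}=\alpha,
\label{Z}
\end{equation}
with $\alpha=(Y_1+Y_2)/2$, $\beta=(Y_2-Y_1)/2$ and
\begin{equation}
Y_i=\frac{\lambda}{\phi_i(m)-\phi_i(K)},\qquad
\phi_1(m)=m\tanh\frac m2,\qquad \phi_2(m)=m\coth\frac m2 .
\label{Y}
\end{equation}
These functions are analytic in $\lambda$ off the half-line $\lambda\le-\pi^2$, and they are continuous in $K$ down to $K=0$. The exact dispersion relation is
\begin{equation}
F(S)\equiv(SZ_{11}+K^2\Gamma)(S_DZ_{22}+K^2A)-SZ_{12}(S_DZ_{12}-K^2B)=0 .
\label{F}
\end{equation}
If $K$ is bounded and $|\lambda|\to\infty$ with $|\arg\lambda|\le3\pi/4$, then $Y_i=m+O(1)$. Hence
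\begin{equation}
Z_{11}=t\lambda+(t^2+n^2)m+O(1),\quad Z_{12}=-tm+O(1),\quad Z_{22}=m+O(1).
\label{large}
\end{equation}

Consider first creeping flow, $L=0$. The $Z_{ij}$ then take the constant values (\ref{Z0}), and $F$ is a quadratic polynomial with positive leading and constant coefficients. A mode grows exactly when the remaining coefficient is negative, that is, when
\begin{equation}
B>A\,\frac{\sinh K\cosh K+K}{K}+\Gamma\,\frac{\sinh K\cosh K-K}{K^3}+2D(\cosh^2K+K^2).
\label{stokes}
\end{equation}
Each term increases with $K$. For $L=0$, the threshold over all wavenumbers is therefore
\begin{equation}
B_0=2(A+D)+\tfrac23G .
\label{B0}
\end{equation}
This is the value of Ref.~\cite{am} with the elementary hydrostatic correction. Thus, going from lubrication theory to Stokes flow does not lower the threshold.

For $L>0$, put $S=K^2w$ and let $K\to0$. Then
\[
F/K^4\to12w^2+6(B_0-B)w+G(A+4D)
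\]
locally uniformly in $w$. If $B>B_0$, the limit has a zero with $\re w>0$, which persists at small $K$ by Hurwitz's theorem. Hence $B_c\le B_0$ always.

We now prove that \emph{the wavenumber $K$ is stable whenever $0\le r\le r_*(K)$}. For a weight $\vartheta>0$, introduce the Hermitian form
\begin{equation}
\mathcal Q_{r,\vartheta}(\xi)=\re\left[\bar\xi_1(N+r\tau)+\vartheta\,\bar\xi_2\tau\right].
\label{Q}
\end{equation}
Weighting two power inputs in this way is the idea behind Llewellyn's stability criterion for electrical two-ports \cite{llewellyn}. By Eq.~(\ref{surf}), the active force cancels in $N+r\tau=-K^2\Gamma\zeta$. Any mode with $\re S\ge0$ therefore satisfies
\begin{equation}
\mathcal Q_{r,\vartheta}(\xi)=-K^2\Gamma|\zeta|^2\re S-\vartheta K^2A\re(\bar\xi_2\gamma)\le0 .
\label{sign}
\end{equation}
Moreover $\xi\ne0$, since $\xi=0$ implies $W=0$ and $\zeta=\gamma=0$. Such a mode is thus excluded if the form is positive definite for some $\vartheta>0$.

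By the energy identity (\ref{energy}), $\mathcal Q_{0,1}$ is positive definite for $\re S\ge0$. The central step, carried out in Appendices B and C, is to show that for every $\lambda=i\omega$ with $\omega>0$ the form $\mathcal Q_{r_*,\vartheta_*}$ is also positive definite, where
\begin{equation}
r_*=t+\frac{n^2}{2t},\qquad
\vartheta_*=\frac{n^2}{2t^2}+\frac{2K^2}{t\re\alpha}.
\label{weight}
\end{equation}
This $r_*$ is the function in Eq.~(\ref{main}). Since the form is affine in $(r,\vartheta)$, it is positive definite along the whole segment from $(0,1)$ to $(r_*,\vartheta_*)$. Also $F(0)>0$ and $F(\bar S)=\overline{F(S)}$. Thus $F$ has no zero on the imaginary axis for $0\le r\le r_*$.

By Eq.~(\ref{large}), $F\sim tS^2\lambda m$ at infinity in the right half-plane, uniformly for these $r$. The argument principle then shows that the number of zeros in that half-plane does not depend on $r$. It is zero at $r=0$, which completes the proof.

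Comparison of Taylor coefficients gives $2K(2+\cosh2K)>3\sinh2K$. So $r_*(K)>3/2$, and $r_*=3/2+2K^4/15+O(K^6)$ for long waves. For all parameter values, we obtain
\begin{equation}
\tfrac32A\le B_c\le2(A+D)+\tfrac23G .
\label{two}
\end{equation}

The bound (\ref{main}) also covers machines which swim along the surface with speed $V>0$ and rotational diffusion constant $D_r>0$ \cite{pts14,pts16}. The perturbation $\hat c(\varphi)$ of their distribution over directions obeys
\[
(S+DK^2+iVK\cos\varphi-D_r\partial_\varphi^2)\hat c=\xi_2,\qquad \gamma=\langle\hat c\rangle ,
\]
where the brackets denote the angular average. It follows that
\[
\re(\bar\xi_2\gamma)=(\re S+DK^2)\langle|\hat c|^2\rangle+D_r\langle|\partial_\varphi\hat c|^2\rangle ,
\]
so Eq.~(\ref{sign}) still holds. The same identity shows that, for $\re S\ge0$, a null function of the operator is constant and hence zero. Thus $\gamma=\chi(S)\xi_2$, where $\chi$ is analytic in the closed right half-plane, has $\re\chi\ge0$ and vanishes at infinity. The proof goes through with $S_D=1/\chi$ and with $\chi F$ in place of $F$.

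\section{Instabilities in the Inertial Regime}

We first show that \emph{the bound $r_*(K)$ cannot be improved at any wavenumber}. Let $D=0$. The inviscid wave frequency $\omega_0$ is defined by $t\omega_0^2=LK^2\Gamma$. We impose the resonance condition $LK^2A=\sqrt2\,\omega_0^{3/2}$, known from the theory of wave damping \cite{dorrestein,miles}. Together, these relations are equivalent to
\begin{equation}
L=\frac{4\Gamma^3}{K^2t^3A^4},\qquad \omega_0=2\left(\frac{\Gamma}{tA}\right)^2 .
\label{res}
\end{equation}
With $Z_s=LK^2A/\lambda$, Eq.~(\ref{F}) reads
\[
Z_{11}+\frac{t\omega_0^2}{\lambda}-\frac{Z_{12}(Z_{12}-rZ_s)}{Z_{22}+Z_s}=0 .
\]
Put $\lambda=i\omega_0+\omega_0^{1/2}w$ with bounded $w$, and let $\omega_0\to\infty$. Up to terms $O(1)$,
\[
m=\omega_0^{1/2}e^{i\pi/4},\quad Z_s=-i(2\omega_0)^{1/2},\quad
\frac{mZ_s}{m+Z_s}=(2\omega_0)^{1/2},\quad
\lambda+\frac{\omega_0^2}{\lambda}=2\omega_0^{1/2}w .
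\]
By Eq.~(\ref{large}), the dispersion relation becomes
\[
2tw+n^2e^{i\pi/4}-\sqrt2\,t(r-t)=O(\omega_0^{-1/2}),
\]
uniformly for bounded $K$ and $r$. Rouch\'e's theorem yields a mode with
\begin{equation}
\re\lambda=\frac{\Gamma}{tA}\,[r-r_*(K)]+O(1).
\label{growth}
\end{equation}
Now fix any $K>0$, $G\ge0$ and $r>r_*(K)$. If $A$ is small and $L$ is given by Eq.~(\ref{res}), the first term dominates and the mode grows. This proves optimality. In particular, even at $G=0$, arbitrarily long waves can grow below the lubrication threshold $B=2A$.

Small $A$ is not needed when gravity is strong. Fix $r>3/2$ and choose $K_1$ so that $r_*<r$ on $[0,K_1]$. If $G/A$ is large enough, the right side of Eq.~(\ref{growth}) is positive for all $0<K\le K_1$. As $K$ decreases to zero, the value of $L$ in Eq.~(\ref{res}) runs through all sufficiently large numbers. Together with Eq.~(\ref{two}), this gives
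\begin{equation}
\lim_{G\to\infty}\ \limsup_{L\to\infty}B_c=\tfrac32A
\qquad(D=0,\ 0<A<1).
\label{limit}
\end{equation}
In the same limit, the inertialess threshold (\ref{B0}) diverges.

Next we show that \emph{for any fixed $A$, $D$, $G$ and $L>0$, the layer is unstable at all sufficiently large negative $B$}. By Eq.~(\ref{stokes}), this cannot happen at $L=0$. Let $B\to-\infty$ and $K\to0$ with $\Theta=LK^2|B|$ fixed. Then
\[
L^2F\to\lambda^2\det Z-\Theta\lambda Z_{12}.
\]
At $K=0$, Eqs.~(\ref{Z}) and (\ref{Y}) give $Z_{12}=-Y_2$, $\det Z=Y_1Y_2\,m\coth m$ and $Y_1=m\coth(m/2)$. The limiting dispersion relation is therefore
\begin{equation}
\lambda^2+\Theta\,(1-\sech\sqrt\lambda)=0 .
\label{down}
\end{equation}
It has the root $\lambda=2\pi^2i$, that is $m=\pi(1+i)$, at $\Theta_0=4\pi^4/(1+\sech\pi)$. At this point,
\[
\frac{d\ln\Theta}{d\ln\lambda}=2-\frac{m\tanh m}{2(\cosh m-1)}
=2+\frac{\pi(1+i)\tanh\pi}{2(1+\cosh\pi)} .
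\]
The imaginary part is positive, so $\arg\lambda$ decreases as $\Theta$ increases. For a fixed $\Theta$ slightly above $\Theta_0$, the root has $\re\lambda>0$. By Hurwitz's theorem, it persists for all large $|B|$. The instability comes from the term $\sech\sqrt\lambda$, which describes vorticity that is generated at the bottom and reaches the surface with a phase lag.

Finally, consider a liquid of infinite depth with $d=0$. We show that \emph{as $\mu\to0$ at fixed positive $\rho$, $g$, $E$ and surface tension $\sigma=\sigma_0-E$, the critical pressure is asymptotic to}
\begin{equation}
P_*=\frac73Ek_*=\frac73\left(\frac{324\,\mu^6\rho^2g^5}{E}\right)^{1/7},
\qquad k_*=\left(\frac{324\,\mu^6\rho^2g^5}{E^8}\right)^{1/7}.
\label{deep}
\end{equation}
For a half-space, $t=K$, $n=0$ and $Y_1=Y_2=m+K$, and the length unit drops out. Define $\Lambda=\lambda/K^2$, $M=\sqrt{1+\Lambda}=M_1+iM_2$ and
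\[
\mathcal G=\frac{\rho(\rho g+\sigma k^2)}{\mu^2k^3},\qquad
\mathcal E=\frac{\rho E}{\mu^2k},\qquad
\mathcal P=\frac{\rho P}{\mu^2k^2}.
\]
Equation (\ref{F}) can then be rearranged as
\begin{equation}
\Lambda+\frac{\mathcal G+\mathcal E-\mathcal P}{\Lambda}+4=
\frac{(2+\mathcal E/\Lambda)\,[2+(\mathcal E-\mathcal P)/\Lambda]}{M+1+\mathcal E/\Lambda}.
\label{Fdeep}
\end{equation}
For a neutral mode $\Lambda=i\Omega$ with $\Omega>0$, set $\eta=\mathcal E/\Omega$ and $\delta=(\mathcal P-\mathcal E)/\Omega$. The real part of Eq.~(\ref{Fdeep}) gives exactly
\begin{equation}
\delta=\frac{4M_1(M_1+1)+2(\eta-M_2)(\eta-2M_2)}{2M_2+(M_1-1)\eta}>0 .
\label{delta}
\end{equation}
Positivity holds because the second term of the numerator is at least $-M_2^2/2$, and $M_1^2=1+M_2^2$.

Suppose that, along a sequence $\mu\to0$, some mode grows at $0<P\le(1-\epsilon)P_*$, with $\epsilon>0$ fixed. By the continuation argument of Sec.~III, there are also neutral modes in this pressure range. For them, $\delta>0$ implies $k<P/E=O(\mu^{6/7})$. Hence $\mathcal G\to\infty$ and $\mathcal E<\mathcal P=o(\mathcal G)$.

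Since $|M-1|\le2M_1$, we have $|2-i\eta|\le3|M+1-i\eta|$. Equation (\ref{Fdeep}) thus gives
\[
|\Omega^2-\mathcal G-\mathcal E+\mathcal P|\le10\,\Omega+3\mathcal P ,
\]
so that $\Omega^2\sim\mathcal G$. Consequently,
\[
M_1\sim M_2\sim\left(\frac{\rho}{2\mu}\right)^{1/2}g^{1/4}k^{-3/4}\to\infty,
\qquad \eta\sim\frac E\mu\sqrt{\frac kg}.
\]
Using Eq.~(\ref{delta}), we obtain, uniformly in $\eta>0$,
\[
\frac{P}{\mu\sqrt{gk}}\sim\eta+\delta
=\frac{(M_1+1)(\eta^2+8M_1-4)-4M_2\eta}{2M_2+(M_1-1)\eta}
\sim\frac{\eta^2+8M_1}{2+\eta}.
\]
If $\eta$ were bounded along a subsequence, then $k=O(\mu^2)$, and $P\ge\mathrm{const}\cdot\mu^{1/2}k^{-1/4}$ would not tend to zero. Therefore $\eta\to\infty$, and
\begin{equation}
P\sim Ek+\frac{4\sqrt2\,\mu^{3/2}\rho^{1/2}g^{5/4}}{E\,k^{3/4}} .
\label{neutral}
\end{equation}
The right side has the minimum $P_*$, reached at $k=k_*$. This contradicts $P\le(1-\epsilon)P_*$.

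Conversely, take $k=k_*$ and $P=(1+\epsilon)P_*$. Put $\Omega^2=\mathcal G+\mathcal E-\mathcal P$ and $\Lambda=i\Omega+w$. Now $\eta$ and $\delta$ are of order $\mu^{-4/7}$, $M_1$ is of order $\mu^{-8/7}$, and $\eta\delta/(8M_1)\to1+7\epsilon/4$. Locally uniformly in $w$, Eq.~(\ref{Fdeep}) tends to
\[
2w+4=(4+7\epsilon)(1-i).
\]
Its root has $\re w=7\epsilon/2>0$, so a growing mode exists for small $\mu$. This proves Eq.~(\ref{deep}).

\section{Discussion and Conclusions}

How large are these effects in an ordinary liquid? Take water, with $\sigma_0=72$ mN/m, and a monolayer with $E=10$ mN/m. Without inertia, Eq.~(\ref{B0}) requires
\[
P>\frac{2E}{h_0}+\frac23\rho gh_0\ge4\sqrt{\rho gE/3}\approx23\ \text{Pa},
\]
whatever depth is chosen.

For $h_0=5$ mm, the inertialess threshold is 37 Pa. Here $A\approx0.14$, $G\approx3.4$ and $L\approx3.6\cdot10^5$, so the resonance (\ref{res}) occurs near $K=1$, with $\omega_0\approx10^3$. The leading term of Eq.~(\ref{growth}) then places the onset at about 3.2 Pa, for waves with a length of 3 cm and a frequency of 7 Hz. The rigorous lower bound (\ref{two}) is 3.0 Pa.

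For deep water, Eq.~(\ref{deep}) gives about 1 Pa at a wavelength of 14 cm. At the same coverage, the force required of each machine is about twenty times smaller than that given by the formula of Ref.~\cite{am} for its proposed 1 mm layer. The two onset pressures are leading-order estimates, and we have not bounded their errors at these parameter values.

Our results concern the linear stability of the flat state. They do not decide whether the inertial waves saturate or develop into interface turbulence. We have also kept the force law of Refs.~\cite{am,pts14,pts16}, in which the reaction of a swimmer on the liquid beneath it is not resolved. Surface viscosity and the motion of the air are neglected.

Within this model, the lubrication threshold is exact for creeping flow, but in general it is only an upper bound. The optimal general condition for stability under upward forces is Eq.~(\ref{main}). Experiments with floating machines should therefore include layers several millimeters deep or more, where activity would show itself through spontaneous surface waves.

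\appendix

\section{Hydrodynamic equations}

Equations (\ref{ns}) give $K^2p=W'''-m^2W'$ and $\psi''=m^2\psi$, where $\psi=W''-K^2W$. At the bottom, $W(0)=W'(0)=0$. Conditions (\ref{bc}) take the form (\ref{surf}) with
\[
N=(m^2+2K^2)W'(1)-W'''(1),\qquad \tau=\psi(1)+2K^2\xi_1 .
\]
The function $\Psi=\lambda W-\psi$ satisfies $\Psi''=K^2\Psi$, so that
\[
\Psi'(1)=t\Psi(1)-n\Psi(0),\qquad \Psi'(0)=n\Psi(1)-t\Psi(0).
\]
The same relations hold for $\psi$, with $K$ replaced by $m$. Adding the two sets gives
\[
\lambda(\xi_2-t\xi_1)=p_1\psi(1)+p_2\psi(0),\qquad
\lambda n\xi_1=p_2\psi(1)+p_1\psi(0),
\]
where $p_1=m\coth m-t$ and $p_2=n-m/\sinh m$. Since $p_1+p_2=\lambda/Y_1$ and $p_1-p_2=\lambda/Y_2$, we find
\[
\psi(1)=\alpha(\xi_2-t\xi_1)-\beta n\xi_1,\qquad
\psi(0)=\alpha n\xi_1-\beta(\xi_2-t\xi_1).
\]
Substitution into $\tau$ and into $N=\Psi'(1)+2K^2\xi_2$ yields Eq.~(\ref{Z}).

Multiplying $\psi''=m^2\psi$ by $\bar W$ and integrating by parts, we obtain the energy identity
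\begin{equation}
\bar\xi_1N+\bar\xi_2\tau=\int_0^1\left[|W''+K^2W|^2+4K^2|W'|^2+\lambda\left(|W'|^2+K^2|W|^2\right)\right]dz .
\label{energy}
\end{equation}

At $\lambda=0$, with $\Sigma=\sinh^2K-K^2\ge K^4/3$, Eq.~(\ref{Y}) gives
\begin{equation}
\alpha_0=\frac{2K(\sinh K\cosh K-K)}{\Sigma},\qquad
\beta_0=\frac{2K(K\cosh K-\sinh K)}{\Sigma}.
\label{ab0}
\end{equation}
The creeping-flow coefficients are then
\begin{equation}
Z_{11}=\frac{2K^3(\sinh K\cosh K+K)}{\Sigma},\quad
Z_{12}=-\frac{2K^4}{\Sigma},\quad Z_{22}=\alpha_0,\quad
\det Z=\frac{4K^4(\cosh^2K+K^2)}{\Sigma}.
\label{Z0}
\end{equation}
As $K\to0$, they tend to $12$, $-6$, $4$ and $12$, respectively.

\section{Bounds on the Response of the Layer}

Let $\lambda=i\omega$ with $\omega>0$, and write $\alpha=a+ia'$ and $\beta=b+ib'$. We prove
\begin{align}
&a\ge\max(4,2t),\qquad a'\ge0, \label{b1}\\
&|\beta|\le2, \label{b2}\\
&b\ge0\ge b'\quad\text{if }K\le2, \label{b3}\\
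&a'\le a,\qquad 2a'-b'\le2a-b. \label{b4}
\end{align}

\emph{Proof of (\ref{b1}).} With $\kappa_j=K^2+j^2\pi^2$, the partial fraction expansions of $\tanh$ and $\coth$ give
\begin{equation}
\frac1{Y_i}=\sum_j\frac{4j^2\pi^2}{\kappa_j(\kappa_j+\lambda)} .
\label{series}
\end{equation}
The sum runs over odd $j\ge1$ for $i=1$ and over even $j\ge2$ for $i=2$. Thus $\im Y_i>0$. The Cauchy--Schwarz inequality gives $|1/Y_i|^2\le\re(1/Y_i)/Y_i(0)$, which means $\re Y_i\ge Y_i(0)$. Hence $a\ge\alpha_0$. The series also shows that $Y_1(0)\ge2$ and $Y_2(0)\ge6$, so $\alpha_0\ge4$. By Eq.~(\ref{ab0}), the inequality $\alpha_0\ge2t$ is equivalent to $K\cosh K\ge\sinh K$.

\emph{Proof of (\ref{b2}).} By Eq.~(\ref{series}), the zeros of $1/Y_i$ are real. There is exactly one, $-\nu_j$, between consecutive poles $-\kappa_{j+2}$ and $-\kappa_j$, and there are no others. At $\lambda=-\kappa_{j+1}$ we have $\phi_i(m)=0$, so $1/Y_i>0$ there. Since $1/Y_i$ decreases between its poles, $\kappa_j<\nu_j<\kappa_{j+1}$.

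Each $Y_i$ is a quotient of entire functions of order $1/2$ in $\lambda$. Hadamard's factorization gives
\[
Y_1Y_2=J\left(1+\frac\lambda{\kappa_1}\right)\Pi,\qquad
\Pi=\prod_{j\ge1}\frac{1+\lambda/\kappa_{j+1}}{1+\lambda/\nu_j},\qquad
J=\alpha_0^2-\beta_0^2=4K^2+\frac{4K^4}{\Sigma}\le4K^2+12 .
\]
Furthermore, $\beta=Y_1Y_2\,p_2/\lambda$ and $m/\sinh m=n\prod_{j\ge1}(1+\lambda/\kappa_j)^{-1}$. Combining these formulas,
\begin{equation}
\beta=\frac{nJ}{\kappa_1}\,\Pi\,(1+\Xi),\qquad
\Xi=\frac{\kappa_1}{\lambda}\Big[1-\prod_{j\ge2}(1+\lambda/\kappa_j)^{-1}\Big].
\label{beta}
\end{equation}
On the imaginary axis, each factor in the last product has modulus at most one and differs from one by at most $\omega/\kappa_j$. Hence $\im\Xi\le0$ and
\[
|\Xi|\le\sum_{j\ge2}\frac{\kappa_1}{\kappa_j}=\Xi(0).
\]
Also $|\Pi|\le1$, so $|\beta|\le\beta_0$. Finally, $\beta_0\le2$ means $K^2\cosh K-K\sinh K\le\Sigma$. This holds term by term in the Taylor series, because $4j(j-1)\le2^{2j-1}$ for $j\ge2$.

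\emph{Proof of (\ref{b3}).} The sum $\Xi(0)=\kappa_1(t-1)/(2K^2)-1$ increases with $K$. At $K=2$ it is below $0.864<\sqrt3/2$. Thus $-\pi/3<\arg(1+\Xi)\le0$ for $K\le2$.

Since $Y_1Y_2/\lambda\to1$ as $\lambda\to+\infty$, we have $\prod_j(\kappa_{j+1}/\nu_j)=J/\kappa_1$. The derivative of $\arctan e^x$ is at most $1/2$. For $K\le2$, it follows that
\[
0\le-\arg\Pi=\sum_j\left(\arctan\frac\omega{\nu_j}-\arctan\frac\omega{\kappa_{j+1}}\right)
\le\frac12\ln\frac J{\kappa_1}\le\frac12\ln\frac{28}{4+\pi^2}<\frac\pi6 .
\]
By Eq.~(\ref{beta}), $-\pi/2<\arg\beta\le0$.

\emph{Proof of (\ref{b4}).} For a complex number $w$, write $\Delta w=\re w-\im w$. It suffices to show that
\begin{equation}
\Delta Y_2\ge0,\qquad 3\Delta Y_1+\Delta Y_2\ge0 .
\label{goal}
\end{equation}
Put $\phi_i=\phi_i(m)$, $\ell_i=\phi_i(K)$ and $\epsilon_i=\ell_i-\Delta\phi_i$. Equation (\ref{Y}) and $\re Y_i>0$ give $\im\phi_i>0$ and
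\begin{equation}
\Delta Y_i=\epsilon_i\,\frac{\re Y_i}{\im\phi_i}.
\label{eps}
\end{equation}
Let $m=m_1+im_2$, so that $m_1^2=K^2+m_2^2$ and $\omega=2m_1m_2\le K^2+2m_2^2$. We shall use the elementary bounds $\ell_1\ge K^2/\sqrt{K^2+4}$ and $\ell_2\ge\max(2,\ell_1)$.

If $m_2\le2$, then $\omega<\kappa_1$. Every term in Eq.~(\ref{series}) has its argument in $(-\pi/4,0)$, so both $\Delta Y_i$ are positive.

If $2<m_2\le\pi$, then $\omega<\kappa_2$, and $\Delta Y_2>0$ for the same reason. Also $\epsilon_1\ge0$, because
\[
\Delta\phi_1=\frac{(m_1-m_2)\sinh m_1-(m_1+m_2)\sin m_2}{\cosh m_1+\cos m_2}
\le(m_1-m_2)\coth\frac{m_1}2\le\frac{K^2}{m_1}\le\ell_1 .
\]
Here we used $\coth(m_1/2)\le1+2/m_1\le(m_1+m_2)/m_1$.

It remains to treat $m_2>\pi$. Then $m_1>\pi$, and
\[
|\phi_i-m|\le\frac{2\sqrt2\,m_1}{e^{m_1}-1}<0.402,\qquad
|\Delta(\phi_i-m)|<0.57,\qquad
\Delta m\le\sqrt{K^2+\pi^2}-\pi\le\frac{K^2}{2\pi}.
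\]
For $K\ge2$, we have $\Delta m\le K-1.41$ and $\ell_1=K-2K/(e^K+1)\ge K-0.48$. Both $\epsilon_i$ are therefore positive.

For $K\le2$, we have $\Delta m<0.59$, so $\epsilon_2>0$. Moreover, $4\phi_1+\phi_2-5m=m(10-6e^m)/(e^{2m}-1)$, which gives
\[
|\Delta(4\phi_1+\phi_2-5m)|\le\frac{2m_1(6e^{m_1}+10)}{e^{2m_1}-1}<1.8 .
\]
As $4\ell_1\ge\sqrt2K^2\ge5\Delta m$ and $\ell_2\ge2$, it follows that $4\epsilon_1+\epsilon_2>0$. If $\epsilon_1\ge0$, Eq.~(\ref{goal}) is immediate. Otherwise, we use $\re Y_2\ge\re Y_1$, which is part of (\ref{b3}), together with
\[
\frac{\im\phi_2}{\im\phi_1}\le\frac{\pi+0.402}{\pi-0.402}<\frac43 .
\]
Equation (\ref{eps}) then gives $\Delta Y_2\ge3|\Delta Y_1|$, as required.

\section{Positivity of the Weighted Form}

We take $r=r_*$ and $\vartheta=\vartheta_*$ from Eq.~(\ref{weight}), and introduce
\[
s=\frac nt=\sech K,\quad \theta=\frac{s^2}2,\quad q=2K^2,\quad
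x=ta,\quad x'=ta',\quad y=nb,\quad y'=-nb',\quad u=\theta x+q .
\]
Then $r=t(1+\theta)$ and $\vartheta=\theta+q/x=u/x$. By (\ref{b1}), $x\ge4$ and $(1-\theta)x\ge2t^2-n^2>q$. Hence $\theta<\vartheta<1$.

The form (\ref{Q}) is
\[
\mathcal Q=\re(Z_{11}+rZ_{12})|\xi_1|^2+\vartheta a|\xi_2|^2+\re\left[(R+iI)\bar\xi_1\xi_2\right],
\]
where $R+iI=Z_{12}+rZ_{22}+\vartheta\bar Z_{12}$. From Eq.~(\ref{Z}),
\[
\re(Z_{11}+rZ_{12})=t\,[u+\theta q+(1-\theta)y],\quad
R=\vartheta(q-y)-y,\quad
I=(\theta+\vartheta)x'+(1-\vartheta)y' .
\]
Since $\vartheta a>0$, the form is positive definite exactly when
\begin{equation}
\mathcal D\equiv4u\,[u+\theta q+(1-\theta)y]-R^2-I^2>0 .
\label{det}
\end{equation}

Suppose first that $K\ge2$. By (\ref{b2}), $|y|$ and $|y'|$ are at most $2n=q/(K\sinh K)<q/7$. Using also $0\le x'\le x$ and $(\theta+\vartheta)x=2u-q$, we get $|R|\le9q/7$ and $|I|\le2u-6q/7$. As $u\ge q$,
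\[
\mathcal D\ge\frac{20}7uq-\frac{117}{49}q^2>0 .
\]

Now let $K\le2$. By (\ref{b2}) and (\ref{b3}), $y$ and $y'$ lie between $0$ and $2n\le2$. In particular, $I\ge0$. The inequalities (\ref{b4}) give $qx'/x\le q$ and $2\theta x'\le2\theta x-s(y+y')/2$. Therefore
\[
I\le2u-q-\frac s2y+\left(1-\theta-\frac s2\right)y' .
\]
Because $1-s\le K^2/2$, we have $1-\theta-s/2=(1-s)(1+s/2)\le3q/8$. Thus
\[
0\le I\le2u-v,\qquad v=\frac q4+\frac{sy}2 .
\]
Inserting this into Eq.~(\ref{det}), and noting that $4-4\theta+2s\ge4$, we obtain
\begin{equation}
\mathcal D\ge u\,[(1+4\theta)q+4y]-v^2-R^2 .
\label{last}
\end{equation}

If $y\le q$, then $|R|\le q$. If $y>q$, then
\[
|R|=y+\theta(y-q)+\frac{q(y-q)}x\le\frac32y ,
\]
since $\theta\le1/2$ and $(y-q)/x\le1/2$. Furthermore, $u\ge q$, and $a\ge4$ gives $u\ge2sn+2K^2\ge2n\ge y$. In both cases,
\[
v^2+R^2\le\frac{17}{16}q^2+\frac14qy+\frac52y^2\le u\left(\frac{17}{16}q+\frac{11}4y\right).
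\]
Finally, $4\theta\ge2\sech^22>1/16$. The right side of Eq.~(\ref{last}) is therefore positive, and Eq.~(\ref{det}) holds for all $K>0$ and $\omega>0$.

\end{document}
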